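\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{\bf Finite symmetry groups of rigid Fano and Calabi--Yau manifolds}
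\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The automorphisms of a projective manifold usually disappear under deformation. We study the finite groups that persist. We prove that every finite group $G$ is the full automorphism group of a rigid Fano manifold. By resolving quotients of products of K3 surfaces, we also obtain a faithful action of $G$ on a rigid simply connected Calabi--Yau manifold. For a suitable polarization, the automorphism group of this manifold is the semi-direct product of an elementary abelian $2$-group with $G$, and its image in $\GL(H^2)$ is exactly $G$.
\end{abstract}

\section{Introduction}
\subsection{Motivation and main results}
Every finite group is the automorphism group of a smooth projective curve \cite{Greenberg}. Such a curve is a special point of its moduli space, since the general curve of genus at least $3$ has no non-trivial automorphism. The invariant attached to a whole family is its \emph{generic automorphism group}, that is, the automorphism group of its general member.

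This leads to the following realization problem. Which finite groups are generic automorphism groups of complete families of Fano manifolds, or of Calabi--Yau manifolds? For these manifolds the deformations are unobstructed, so the group has to act trivially on $H^1(X,T_X)$. Choosing invariant equations inside a large linear system is therefore of no help. We treat the extreme case of \emph{rigid} manifolds, where $H^1(X,T_X)=0$.

For Fano manifolds, we answer the question completely.
\begin{thm}\label{mainFano}
Let $G$ be a finite group. There exists a rigid rational Fano manifold $X$ with $\Aut(X)\simeq G$. In particular, every finite group is the generic automorphism group of a deformation class of Fano manifolds.
\end{thm}
The proof is given in Section \ref{proofFano}. The manifold $X$ is a complete intersection of trilinear forms in a product of projective spaces.

For Calabi--Yau manifolds, we use the following construction. Let $\Gamma$ be a finite connected simple cubic graph whose edges are oriented. In Section \ref{K3}, we describe a K3 surface $S$ with two commuting anti-symplectic involutions $\iota_0$ and $\iota_1$. We place a copy of $S$ on each edge, and we attach $\iota_0$ to the source of the edge and $\iota_1$ to its target. In this way each half-edge $h$ gives an involution $\iota_h$ of the product $M$ of all the copies.
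\begin{defi}\label{defR}
We denote by $R\subset\Aut(M)$ the group generated by the products $\iota_h\iota_{h'}$, where $h$ and $h'$ are half-edges at the same vertex.
\end{defi}
\begin{thm}\label{mainGraph}
The quotient $M/R$ has a projective crepant resolution $X(\Gamma)$ which is a rigid Calabi--Yau manifold. The automorphism group of the oriented graph $\Gamma$ acts on $X(\Gamma)$ and preserves its holomorphic volume form.
\end{thm}
This statement combines Propositions \ref{resolution}, \ref{isCY} and \ref{isrigid}. Our Calabi--Yau manifolds are simply connected and have no holomorphic form of intermediate degree (see Definition \ref{defCY}). When $\Gamma$ is a Galois cover of another graph, we obtain the second main result.
\begin{thm}\label{mainCY}
Let $G$ be a finite group. There exist a rigid Calabi--Yau manifold $X$, a faithful action of $G$ on $X$ preserving the holomorphic volume form, and an ample line bundle $L$ such that:
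$$\Aut(X,L)=\Aut_0(X)\rtimes G.$$
Here $\Aut_0(X)$ is the group of automorphisms acting trivially on $H^2(X,\Z)$, and it is an elementary abelian $2$-group. In particular, the image of $\Aut(X,L)$ in $\GL(H^2(X,\Z))$ is isomorphic to $G$.
\end{thm}
\begin{cor}\label{mainOrb}
Every finite group is the fundamental group of the smooth locus of a rigid projective variety with trivial canonical bundle and terminal quotient singularities, whose maximal quasi-\'etale cover is a Calabi--Yau manifold.
\end{cor}
These two results are proved in Sections \ref{autCY} and \ref{terminal}.

\subsection{Previous related works}
\subsubsection*{Prescribed automorphism groups}
Greenberg's theorem has been extended to algebraic groups. Brion and Schr\"oer \cite{BS} realize every connected algebraic group as the identity component of an automorphism group scheme. Florence \cite{Florence} realizes every linear algebraic group as the automorphism group scheme of a smooth projective variety. These results make no claim on the deformations of the variety. In Riemannian geometry, Belolipetsky and Lubotzky \cite{BL} show that every finite group is the isometry group of a compact hyperbolic manifold in each dimension at least $2$. From dimension $3$ on, these manifolds are rigid.

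\subsubsection*{Generic automorphism groups}
The closest result known to us is due to Fantechi and Pardini \cite{FP}. They prove that every finite \emph{abelian} group is the generic automorphism group of a component of the moduli space of manifolds with ample canonical bundle.

\subsubsection*{Rigid Fano manifolds}
The quintic del Pezzo surface is rigid, with automorphism group $\mathfrak{S}_5$. More generally, for odd $k\geq5$, the symmetric GIT quotient of $(\Pj^1)^k$ by $\PGL_2$ is a rigid Fano manifold with an action of $\mathfrak{S}_k$; see \cite{BBFPR} for the rigidity of moduli spaces of quiver representations. So every finite group was already a \emph{subgroup} of the automorphism group of a rigid Fano manifold. What Theorem \ref{mainFano} adds is the control of the whole group. Its proof uses Frucht's theorem on graphs \cite{Frucht} and one of the quadruples of subspaces classified by Gelfand and Ponomarev \cite{GP}.

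\subsubsection*{Calabi--Yau quotients of products}
The idea of coupling anti-symplectic involutions on different factors comes from Borcea \cite{Borcea} and Voisin \cite{Voisin}. Cynk and Hulek \cite{CH} iterate this construction and its analogues of order $3$ and $4$, which gives rigid Calabi--Yau manifolds in every dimension at least $3$. The permutations of the factors act on their singular quotients. Their resolutions depend on an ordering of the factors, so that these permutations are a priori only birational. In Definition \ref{defR}, at most three involutions are coupled at a time. This is what allows a resolution that involves no choice.

\subsection{What remains to be explored}
\subsubsection*{The $2$-group in the Calabi--Yau case}
Theorem \ref{mainCY} falls short of the exact analogue of Theorem \ref{mainFano}. The group $\Aut_0(X)$ is non-trivial in all our examples, and we do not compute the automorphism group of $X$ without polarization. We do not know whether every finite group is the full automorphism group of a rigid Calabi--Yau manifold.

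\subsubsection*{K\"ahler--Einstein metrics}
We do not know whether the manifolds of Theorem \ref{mainFano} carry K\"ahler--Einstein metrics.

\subsection{Organization of the paper}
Section \ref{remind} gathers the definitions and the general facts that we need. Section \ref{Fano} deals with Fano manifolds and Section \ref{CY} with Calabi--Yau manifolds; these two sections are independent. Numerical invariants of some examples are listed in Section \ref{examples}.

\subsection{Notation}
\begin{nota}
We work over $\C$.
\begin{itemize}
\item $\Pj(V)$ is the space of lines in $V$, and similarly for vector bundles.
\item All graphs are finite and simple, that is, without loops or multiple edges.
\item $e(Y)$ is the topological Euler characteristic of $Y$.
\item $\Aut(X,L)$ is the group of automorphisms of $X$ which fix $c_1(L)$.
\end{itemize}
\end{nota}

\section{Rigid manifolds and crepant resolutions}\label{remind}
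\subsection{Definitions}
\begin{defi}\label{defCY}
Let $X$ be a connected projective manifold of dimension $n$.
\begin{itemize}
\item $X$ is \emph{rigid} if $H^1(X,T_X)=0$.
\item $X$ is a \emph{Fano manifold} if $-K_X$ is ample.
\item $X$ is a \emph{Calabi--Yau manifold} if $n\geq3$, $X$ is simply connected, $K_X$ is trivial and $h^{p,0}(X)=0$ for $0<p<n$.
\end{itemize}
A singular variety is called rigid if all its first order deformations are trivial.
\end{defi}
\begin{rmk}\label{general}
A Fano manifold satisfies $H^2(X,T_X)=0$ by the Akizuki--Nakano vanishing theorem. Hence the moduli stack of Fano manifolds is smooth, and its connected components are irreducible. A rigid Fano manifold is an open point of this stack, so it is the general member of its deformation class.
\end{rmk}

\subsection{Fundamental group of a resolution}
\begin{prop}\label{pi1}
Let $M$ be a simply connected projective manifold. Let $R$ be a finite automorphism group of $M$ generated by elements which have a fixed point. Then every resolution of $M/R$ is simply connected.
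\end{prop}
\begin{proof}
By \cite{Armstrong}, $\pi_1(M/R)$ is the quotient of $R$ by the subgroup generated by the elements with a fixed point, so it is trivial. By \cite[Theorem 7.8]{Kollar}, resolving quotient singularities does not change the fundamental group.
\end{proof}
This argument is standard. It is applied to symplectic quotients in \cite[Section 2.3]{Menet}.

\subsection{Hodge numbers of a crepant resolution}
Let $r$ be an automorphism of finite order of a manifold $M$, and let $x\in\Fix r$. Write the eigenvalues of $r$ on $T_xM$ as $\exp(2i\pi a_j)$ with $0\leq a_j<1$. The \emph{age} of $r$ at $x$ is $\sum a_j$. We denote by $M^r_a$ the union of the components of $\Fix r$ on which the age is $a$.
\begin{thm}[\cite{BD}, \cite{Yasuda}]\label{McKay}
Let $R$ be a finite abelian automorphism group of a projective manifold $M$ which preserves a nowhere vanishing holomorphic form of top degree. Let $X\rightarrow M/R$ be a projective crepant resolution. Then:
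$$h^{p,q}(X)=\sum_{r\in R}\ \sum_{a\geq0}\dim H^{p-a,q-a}(M^r_a)^R.$$
\end{thm}

\subsection{Automorphisms fixing a polarization}
\begin{lemma}\label{polar}
Let $G$ be a finite automorphism group of a Calabi--Yau manifold $X$, and let $U=H^2(X,\Q)^G$. There exists an ample line bundle $L$ such that $\Aut(X,L)$ is the group of automorphisms which fix $U$ pointwise.
\end{lemma}
\begin{proof}
Let $n=\dim X$. Since $h^{2,0}(X)=0$, we have $H^2(X,\Q)=\Pic(X)_{\Q}$. The space $U$ contains an ample class $\omega$. Choose a closed ball $\mathcal{K}\subset U\otimes\R$ centered at $\omega$ and contained in the ample cone. Choose $C>0$ such that $C\kappa-\omega$ is ample for all $\kappa\in\mathcal{K}$. If an automorphism $\varphi$ fixes some $\kappa\in\mathcal{K}$, then the degree of its graph satisfies:
$$(\omega+\varphi^*\omega)^n\leq C^n(\kappa+\varphi^*\kappa)^n=(2C)^n\kappa^n.$$
This is bounded independently of $\varphi$. So these automorphisms lie in finitely many components of $\Aut(X)$, as in \cite{Lieberman}. Since $h^0(X,T_X)=h^{n-1,0}(X)=0$, there are only finitely many of them.

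Each of them fixes either all of $U\otimes\R$ or a proper subspace. We take for $c_1(L)$ a multiple of a rational point of $\mathcal{K}$ outside these proper subspaces.
\end{proof}

\section{Fano manifolds attached to graphs}\label{Fano}
\subsection{The construction}
\begin{defi}\label{datum}
A \emph{bilinear datum} $\mathcal{D}$ consists of:
\begin{itemize}
\item a graph, in which the degree of a vertex $i$ is denoted by $d_i$;
\item a vector space $V_i$ of dimension $n_i$ for each vertex $i$;
\item a subspace $W_e\subset V_i^*\otimes V_j^*$ of dimension $w_e$ for each edge $e=\{i,j\}$.
\end{itemize}
We require that:
\begin{itemize}
\item[(a)] the linear system $W_e$ has no base point on $\Pj(V_i)\times\Pj(V_j)$;
\item[(b)] $n_i\geq d_i+2$ for every vertex $i$;
\item[(c)] $w_e>n_i$ for every edge $e$ and every vertex $i$.
\end{itemize}
An \emph{automorphism} of $\mathcal{D}$ is an automorphism $s$ of the graph, together with isomorphisms $g_i:\Pj(V_i)\rightarrow\Pj(V_{s(i)})$ which carry each linear system $W_e$ to $W_{s(e)}$.
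\end{defi}
\begin{nota}
We set $B=\prod_i\Pj(V_i)$ and $\mathbf{P}=B\times\prod_e\Pj(W_e)$. The hyperplane classes of the factors are denoted by $h_i$ and $\xi_e$. We define:
$$X(\mathcal{D})=\left\{\left.\big((x_i)_i,(y_e)_e\big)\in\mathbf{P}\ \right|\ y_e(x_i,x_j)=0\ \text{for all}\ e=\{i,j\}\right\}.$$
For $e=\{i,j\}$, we set $L_e=\cO_B(h_i+h_j)$.
\end{nota}
\begin{prop}\label{basic}
The variety $X=X(\mathcal{D})$ is a rational Fano manifold. Moreover:
\begin{itemize}
\item[(i)] the classes $h_i$ and $\xi_e$ form a basis of $\Pic X$, and they generate the nef cone;
\item[(ii)] $H^0(X,\cO(h_i))=V_i^*$ and $H^0(X,\cO(\xi_e))=W_e^*$;
\item[(iii)] $h^0(X,\cO(h_i+h_j+\xi_e))=w_en_in_j-1$ for $e=\{i,j\}$.
\end{itemize}
\end{prop}
\begin{proof}
By (a), the evaluation map $W_e\otimes\cO_B\rightarrow L_e$ is surjective. Its kernel $\cE_e$ is a vector bundle of rank $w_e-1$, which is at least $2$ by (b) and (c). The variety $X$ is the fiber product over $B$ of the bundles $\Pj(\cE_e)$. So $X$ is smooth and rational, and the classes $h_i$, $\xi_e$ form a basis of $\Pic X$.

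In $\mathbf{P}$, the variety $X$ is the transverse intersection of one divisor of class $h_i+h_j+\xi_e$ for each edge $e=\{i,j\}$. By adjunction:
$$-K_X=\sum_i(n_i-d_i)h_i+\sum_e(w_e-1)\xi_e.$$
All the coefficients are positive, so $X$ is Fano.

The classes $h_i$ and $\xi_e$ are nef. To finish the proof of (i), we represent the dual basis by curves. Start from any point of $X$. If only $y_e$ varies, we obtain a projective space of dimension $w_e-2\geq1$ contained in $X$. If only $x_i$ varies, it is subject to $d_i$ linear equations, and we obtain a projective space of dimension at least $n_i-d_i-1\geq1$. Lines in these spaces give the dual basis.

Finally, the direct image of $\cO_X(\xi_e)$ on $B$ is $\cE_e^*$, which fits in the exact sequence:
\begin{equation}\label{dual}
0\rightarrow L_e^{-1}\rightarrow W_e^*\otimes\cO_B\rightarrow\cE_e^*\rightarrow0.
\end{equation}
The line bundle $L_e^{-1}$ has no cohomology, so $H^0(X,\cO(\xi_e))=W_e^*$. The other equality in (ii) follows from the projection formula. For (iii), we tensor (\ref{dual}) with $L_e$ and we use $H^1(B,\cO_B)=0$.
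\end{proof}

\subsection{The automorphism group}
\begin{prop}\label{autFano}
We have $\Aut(X(\mathcal{D}))=\Aut(\mathcal{D})$.
\end{prop}
\begin{proof}
The group $\Aut(\mathcal{D})$ acts on $X=X(\mathcal{D})$. This action is faithful, because the action on $B$ is faithful. Conversely, let $\varphi\in\Aut(X)$.
\begin{itemize}
\item\emph{First claim: $\varphi$ extends to an automorphism of $\mathbf{P}$ which permutes the factors $\Pj(V_i)$ and permutes the factors $\Pj(W_e)$.}

By Proposition \ref{basic} (i), $\varphi^*$ permutes the classes $h_i$ and $\xi_e$, since they are the primitive generators of the extremal rays of the nef cone. By Proposition \ref{basic} (ii), their complete linear systems define the projections of $X$ to the factors of $\mathbf{P}$. So $\varphi$ extends to $\mathbf{P}$. By condition (c), a factor $\Pj(V_i)$ is never isomorphic to a factor $\Pj(W_e)$.

We denote by $s$ the two permutations, and by $g_i:\Pj(V_i)\rightarrow\Pj(V_{s(i)})$ and $g_e:\Pj(W_e)\rightarrow\Pj(W_{s(e)})$ the components of $\varphi$.
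\item\emph{Second claim: $s$ is an automorphism of the graph.}

Let $i\neq j$ be two vertices and let $e$ be an edge. Consider the projection:
$$X\rightarrow\Pj(V_i)\times\Pj(V_j)\times\Pj(W_e).$$
If $e=\{i,j\}$, its image is the hypersurface $y_e(x_i,x_j)=0$. Otherwise $e$ has an end $k\notin\{i,j\}$, and the projection is surjective. Indeed, fix $y_e$ and all the $x_l$ with $l\neq k$. The equation attached to $e$ is linear in $x_k$, so it has a solution. Then each remaining equation can be solved in its own variable $y_{e'}$. So the relation $e=\{i,j\}$ is preserved by $s$.
\item\emph{Last claim: $\varphi$ comes from $\Aut(\mathcal{D})$.}

Let $e=\{i,j\}$ and $y\in\Pj(W_e)$. By the previous description of the image of the projection, $g_i\times g_j$ sends the zero set of $y$ onto the zero set of $g_e(y)$. A non-zero bilinear form is determined up to a scalar by its zero set. Hence $g_i\times g_j$ carries $W_e$ to $W_{s(e)}$, and $g_e$ is the induced map.\qedhere
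\end{itemize}
\end{proof}

\subsection{The deformations}
\begin{prop}\label{euler}
For $X=X(\mathcal{D})$, we have:
$$h^0(X,T_X)-h^1(X,T_X)=\sum_i(n_i^2-1)-\sum_{e=\{i,j\}}w_e(n_in_j-w_e).$$
\end{prop}
\begin{proof}
By the Kodaira vanishing theorem, a nef line bundle on $X$ has no higher cohomology. We restrict to $X$ the Euler sequences of the factors of $\mathbf{P}$. With Proposition \ref{basic} (ii), we obtain:
$$h^1(X,T_{\mathbf{P}}|_X)=0\quad\text{and}\quad h^0(X,T_{\mathbf{P}}|_X)=\sum_i(n_i^2-1)+\sum_e(w_e^2-1).$$
So the normal bundle $N$ of $X$ in $\mathbf{P}$ fits in an exact sequence:
$$0\rightarrow H^0(X,T_X)\rightarrow H^0(X,T_{\mathbf{P}}|_X)\rightarrow H^0(X,N)\rightarrow H^1(X,T_X)\rightarrow0.$$
By Proposition \ref{basic} (iii), $h^0(X,N)=\sum_e(w_en_in_j-1)$. The formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{mainFano}}\label{proofFano}
Let $m\geq5$ be an integer. We denote by $\C[t]_{<k}$ the space of polynomials of degree less than $k$. In the space $V=\C[t]_{<m}\oplus\C[t]_{<m+1}$, which has dimension $2m+1$, we consider the subspaces:
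$$U_1=0\oplus\C[t]_{<m+1},\qquad U_2=\C[t]_{<m}\oplus0,$$
$$U_3=\{(f,f)\mid f\in\C[t]_{<m}\},\qquad U_4=\{(f,tf)\mid f\in\C[t]_{<m}\}.$$
\begin{lemma}\label{four}
An automorphism of $V$ which preserves each $U_k$ is a scalar.
\end{lemma}
\begin{proof}
Since it preserves $U_1$ and $U_2$, it can be written $a\oplus b$. Since it preserves $U_3$ and $U_4$, we have $b(f)=a(f)$ and $b(tf)=t\,a(f)$ for all $f\in\C[t]_{<m}$. So $b(t^k)=t^kb(1)$ for $0\leq k\leq m$. For $k=m$, this forces $b(1)$ to be a constant.
\end{proof}
Let $G$ be a finite group. By Frucht's theorem \cite{Frucht}, there exists a non-empty graph $\Lambda$ with automorphism group $G$. We choose $m\geq5$ such that all the degrees in $\Lambda$ are at most $2m-5$. We define a bilinear datum $\mathcal{D}$ as follows.
\begin{itemize}
\item Each vertex $v$ of $\Lambda$ gives five vertices: a \emph{center} $v_0$ with the space $V$, and four vertices $v_k$ with the spaces $U_k^*$, for $1\leq k\leq4$.
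\item For $1\leq k\leq4$, we join $v_0$ to $v_k$. We see the inclusion $U_k\subset V$ as a tensor $\tau_k\in V\otimes U_k^*$, and we take for $W_e$ the hyperplane $\tau_k^{\perp}\subset V^*\otimes U_k$.
\item We add the edges $\{v_1,v_2\}$, $\{v_2,v_3\}$ and $\{v_3,v_4\}$. We also add the edge $\{v_0,v_0'\}$ for each edge $\{v,v'\}$ of $\Lambda$. For all these edges, $W_e$ is the space of all bilinear forms.
\end{itemize}
We verify the conditions of Definition \ref{datum}. A base point of $\tau_k^\perp$ would be a decomposable tensor proportional to $\tau_k$. Since $\tau_k$ has rank at least $m$, we get (a). A center has degree at most $2m-1$ and the other vertices have degree at most $3$, which gives (b). Finally $w_e\geq m^2>2m+1$, which gives (c).
\begin{proof}[Proof of Theorem \ref{mainFano}]
Let $X=X(\mathcal{D})$. The group $G$ acts faithfully on $\mathcal{D}$, with all the $g_i$ equal to the identity. Let $(s,(g_i))$ be any automorphism of $\mathcal{D}$. Since $s$ preserves the dimensions $n_i$, it permutes the centers, and so it induces an automorphism of $\Lambda$. After composition with an element of $G$, we can assume that $s$ fixes every center.

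The vertex $v_k$ is adjacent to only one center, so $s$ preserves each path $v_1,v_2,v_3,v_4$. It fixes $v_1$, whose space is the only one of dimension $m+1$. Hence $s=\id$. Now the pair $(g_{v_0},g_{v_k})$ preserves the line $\C\tau_k$, so $g_{v_0}$ preserves the image $U_k$ of $\tau_k$. By Lemma \ref{four}, $g_{v_0}=\id$. Since $\tau_k$ is injective, we also get $g_{v_k}=\id$. By Proposition \ref{autFano}, we conclude that $\Aut(X)\simeq G$. In particular $H^0(X,T_X)=0$.

It remains to apply Proposition \ref{euler}. The edges for which $W_e$ is the whole space do not contribute. Set $n=2m+1$ and $u_k=\dim U_k$. The contribution of a vertex of $\Lambda$ is:
$$n^2-1+\sum_{k=1}^4(u_k^2-1)-\sum_{k=1}^4(nu_k-1)=n^2-1-\sum_{k=1}^4u_k(n-u_k)=n^2-1-4m(m+1)=0.$$
So $H^1(X,T_X)=0$. The last sentence of the theorem follows from Remark \ref{general}.
\end{proof}

\section{Calabi--Yau manifolds attached to cubic graphs}\label{CY}
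\subsection{Overview of the section}
The surface $S$ is constructed in Section \ref{K3}. In Section \ref{resol}, we show that $M/R$ is locally a product of very simple singularities, and we resolve them simultaneously. The rigidity is proved in Section \ref{rigidity}. There, the third edge at each vertex rules out the deformations that could come from the singular locus. The automorphisms are studied in Section \ref{autCY}.

\subsection{A K3 surface with two involutions}\label{K3}
\begin{prop}\label{piece}
There exist a projective K3 surface $S$ and a group $\Delta=\langle\iota_0,\iota_1\rangle\simeq(\Z/2\Z)^2$ of automorphisms of $S$ with the following properties.
\begin{itemize}
\item[(i)] The loci $\Fix\iota_0$ and $\Fix\iota_1$ are non-empty smooth curves which meet transversally, and $\Fix(\iota_0\iota_1)=\Fix\iota_0\cap\Fix\iota_1$. In particular $\iota_0$ and $\iota_1$ act by $-1$ on $H^{2,0}(S)$.
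\item[(ii)] $H^1(S,T_S)^\Delta=0$.
\item[(iii)] The quotient $P=S/\Delta$ is a smooth rational surface of Picard number $12$, and $\Aut(P)$ acts faithfully on $\Pic P$.
\end{itemize}
\end{prop}
\begin{proof}
In $\Pj^1\times\Pj^1$, consider the seven curves given by $x\in\{0,1,\infty\}$, $y\in\{0,1,\infty\}$ and $x=y$. Their sum has bidegree $(4,4)$. It has three triple points and six nodes. Let $P'$ be the blow-up of the triple points. The reduced total transform is linearly equivalent to $-2K_{P'}$. It consists of ten smooth rational curves which meet in fifteen nodes.

Let $B_0'$ be the sum of the two fibers of $P'$ over $x=0$ and $x=\infty$. It has four components and two nodes. Let $B_1'$ be the sum of the six other curves. If $F$ is the class of a fiber, we have $B_0'\sim2F$ and $B_1'\sim-2K_{P'}-2F$. So $B_0'\cdot B_1'=8$, and $B_1'$ has $15-8-2=5$ nodes.

Let $P$ be the blow-up of $P'$ at the two nodes of $B_0'$ and the five nodes of $B_1'$. The strict transforms $B_0$ and $B_1$ are smooth and meet transversally in eight points. We have $B_i\sim2L_i$ with $L_0+L_1\sim-K_P$. Moreover:
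$$e(P)=14,\qquad e(B_0)=8,\qquad e(B_1)=12.$$
Let $\pi:S\rightarrow P$ be the fiber product of the double covers branched along $B_0$ and $B_1$, and let $\iota_0$ and $\iota_1$ be the two covering involutions. The surface $S$ is smooth and connected, and $\Fix\iota_i=\pi^{-1}(B_i)$. The local equations of the cover give (i). We have $K_S\sim\pi^*(K_P+L_0+L_1)\sim0$ and:
$$e(S)=4e(P)-2e(B_0)-2e(B_1)+8=24.$$
So $S$ is a K3 surface.

Let $\chi$ be the character of $\Delta$ with $\chi(\iota_0)=\chi(\iota_1)=-1$. We have $e(\Fix\iota_0)=2\cdot8-8=8$, $e(\Fix\iota_1)=2\cdot12-8=16$ and $e(\Fix(\iota_0\iota_1))=8$. By the topological Lefschetz formula, the multiplicity of $\chi$ in $H^*(S,\C)$ is:
$$\frac{24-8-16+8}{4}=2.$$
Both $H^{2,0}(S)$ and $H^{0,2}(S)$ have character $\chi$, so $\chi$ does not occur in $H^{1,1}(S)$. Since $H^1(S,T_S)\simeq H^{1,1}(S)\otimes H^{2,0}(S)^*$, we obtain (ii).

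An automorphism of $P$ acting trivially on $\Pic P$ preserves every irreducible curve of negative self-intersection. So it descends to $\Pj^1\times\Pj^1$, where it preserves three fibers of each ruling. Hence it is the identity, which proves (iii).
\end{proof}
\begin{rmk}
The double cover of $P$ branched along $B_0+B_1$ is birational to the K3 surface of discriminant $4$ studied by Vinberg \cite{Vinberg}.
\end{rmk}

\subsection{The quotient and its resolution}\label{resol}
\begin{nota}
Let $\Gamma$ be a connected oriented cubic graph, with set of vertices $\mathsf{V}$ and set of edges $\mathsf{E}$.
\begin{itemize}
\item We set $M=\prod_{e\in\mathsf{E}}S_e$, with $S_e=S$, and $n=\dim M=2|\mathsf{E}|$.
\item An edge $e$ has a half-edge $(e,0)$ at its source and a half-edge $(e,1)$ at its target. For $h=(e,i)$, the involution $\iota_h$ acts by $\iota_i$ on $S_e$ and trivially on the other factors. We set $D_h=\Fix\iota_h$.
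\item The $\iota_h$ form a basis of the group $\Delta^{\mathsf{E}}$ over $\Z/2\Z$. For $w\in\mathsf{V}$, we denote by $R_w$ the group of the products of an even number of $\iota_h$ with $h$ at $w$. So $R=\prod_wR_w$ and $\Delta^{\mathsf{E}}/R\simeq(\Z/2\Z)^{\mathsf{V}}$.
\item We denote by $Z_w\subset M/R$ the image of the union of the $D_h\cap D_{h'}$, for $h\neq h'$ at $w$, with its reduced structure.
\item We denote by $\sigma_e$ the pull-back to $M$, by the projection to $S_e$, of a fixed symplectic form on $S$.
\end{itemize}
\end{nota}
\begin{rmk}\label{onto}
The three half-edges at a vertex belong to three different edges. Hence the projection of $R$ to $\Aut(S_e)$ is all of $\Delta$, for every $e$.
\end{rmk}
\begin{lemma}\label{local}
For $k\in\{2,3\}$, let $T_k$ be the quotient of $\C^k$ by the group of even sign changes. The blow-up of $T_k$ along its reduced singular locus is a crepant resolution. Its fibers have dimension at most $1$. Its exceptional divisors correspond bijectively to the irreducible components of $\Sing T_k$, and each one dominates the corresponding component.
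\end{lemma}
\begin{proof}
The variety $T_2$ is the surface singularity $A_1$, for which this is classical. The ring of $T_3$ is generated by $x^2$, $y^2$, $z^2$ and $xyz$. The singular locus is the image of the three axes, and its ideal is $(xyz,\,x^2y^2,\,y^2z^2,\,z^2x^2)$. The four charts of the blow-up are affine spaces, with coordinates:
$$\left(\frac{xy}{z},\frac{yz}{x},\frac{zx}{y}\right),\qquad\left(x^2,y^2,\frac{z}{xy}\right),\qquad\left(y^2,z^2,\frac{x}{yz}\right),\qquad\left(z^2,x^2,\frac{y}{zx}\right).$$
In each chart, the coordinates $(u_1,u_2,u_3)$ are monomials with product $xyz$. So $dx\wedge dy\wedge dz$ is a non-zero constant multiple of $du_1\wedge du_2\wedge du_3$, and the resolution is crepant. The fiber over the origin is the union of the axes in the first chart, and it is a line in the other charts. Away from the origin, $T_3$ has only transversal singularities $A_1$. The last two assertions follow.
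\end{proof}
\begin{prop}\label{resolution}
Let $f:X(\Gamma)\rightarrow M/R$ be the blow-up of the product of the ideals of the $Z_w$.
\begin{itemize}
\item[(i)] The morphism $f$ is a projective crepant resolution, and $K_{X(\Gamma)}$ is trivial.
\item[(ii)] The fibers of $f$ have dimension at most $|\mathsf{V}|$. The exceptional divisors correspond bijectively to the irreducible components of $\Sing(M/R)=\bigcup_wZ_w$.
\item[(iii)] The group $\Delta^{\mathsf{E}}$ and the automorphism group of the oriented graph $\Gamma$ act on $X(\Gamma)$. The latter preserves the holomorphic volume form.
\end{itemize}
\end{prop}
\begin{proof}
Let $x\in M$ and let $H(x)$ be the set of half-edges $h$ with $x\in D_h$. By Proposition \ref{piece} (i), the stabilizer of $x$ in $\Delta^{\mathsf{E}}$ is generated by the $\iota_h$ with $h\in H(x)$. Moreover, there are local coordinates at $x$ in which each of these $\iota_h$ changes the sign of one coordinate $z_h$ and fixes the others, with distinct coordinates for distinct $h$.

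Hence the stabilizer of $x$ in $R$ is a product indexed by the vertices. The factor attached to $w$ is the group of even sign changes of the $z_h$, for $h\in H(x)$ at $w$. It follows that $M/R$ is locally analytically the product of a smooth variety and of one factor $T_2$ or $T_3$ for each vertex carrying at least two elements of $H(x)$. In this model, $Z_w$ is the preimage of the singular locus of the factor attached to $w$. So $f$ is locally the product of the resolutions of Lemma \ref{local} and of an identity map. This shows that $f$ is a crepant resolution, and it proves (ii).

Each $\iota_h$ multiplies $\Omega=\bigwedge_e\sigma_e$ by $-1$, so $R$ preserves $\Omega$. Hence $K_{X(\Gamma)}$ is trivial.

An automorphism of the oriented graph acts on $M$ by permuting the factors. It preserves $\Omega$, because the $\sigma_e$ have even degree. These automorphisms and the elements of $\Delta^{\mathsf{E}}$ normalize $R$ and permute the $Z_w$. So they lift to the blow-up.
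\end{proof}
\begin{prop}\label{isCY}
The manifold $X(\Gamma)$ is a Calabi--Yau manifold.
\end{prop}
\begin{proof}
Each generator $\iota_h\iota_{h'}$ of $R$ fixes the non-empty set $D_h\cap D_{h'}$. By Proposition \ref{pi1}, $X(\Gamma)$ is simply connected.

By Theorem \ref{McKay}, we have $h^{p,0}(X(\Gamma))=\dim H^{p,0}(M)^R$. The forms $\sigma_A=\bigwedge_{e\in A}\sigma_e$, for $A\subset\mathsf{E}$, are eigenvectors of $R$ and form a basis of the space of holomorphic forms on $M$. The form $\sigma_A$ is invariant under $R_w$ if and only if $A$ contains all the edges at $w$ or none of them. Since $\Gamma$ is connected, $\sigma_A$ is invariant under $R$ only for $A=\varnothing$ and $A=\mathsf{E}$.
\end{proof}

\subsection{Rigidity}\label{rigidity}
\begin{prop}\label{isrigid}
The manifold $X(\Gamma)$ is rigid.
\end{prop}
\begin{proof}
Since the canonical bundle is trivial, we have to show that $h^{n-1,1}(X(\Gamma))=0$. In Theorem \ref{McKay}, only the ages $0$ and $1$ can contribute to this number.

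Let $r=\prod_{h\in A}\iota_h$ be an element of $R$. By Proposition \ref{piece} (i), we have $\Fix r=\bigcap_{h\in A}D_h$, and the age of $r$ is $|A|/2$ at every fixed point.
\begin{itemize}
\item\emph{First case: the age is $0$.}

Then $r=\id$. Contraction with the invariant form $\Omega$ identifies $H^{n-1,1}(M)^R$ with $H^1(M,T_M)^R$. By the K\"unneth formula and Remark \ref{onto}:
$$H^1(M,T_M)^R=\bigoplus_{e\in\mathsf{E}}H^1(S_e,T_{S_e})^\Delta.$$
This space is zero by Proposition \ref{piece} (ii).
\item\emph{Second case: the age is $1$.}

Then $r=\iota_h\iota_{h'}$, where $h$ and $h'$ are two half-edges at a vertex $w$. Let $h''$ be the third half-edge at $w$, and let $e$, $e'$, $e''$ be the three corresponding edges. We have:
$$\Fix r=C\times C'\times S_{e''}\times\prod_{b\notin\{e,e',e''\}}S_b,$$
where $C\subset S_e$ and $C'\subset S_{e'}$ are the fixed curves of $\iota_h$ and $\iota_{h'}$. The contribution of $r$ is $H^{n-2,0}(\Fix r)^R$, the space of invariant holomorphic forms of top degree on $\Fix r$. The element $\iota_h\iota_{h''}\in R$ acts on this product by an anti-symplectic involution on $S_{e''}$ and trivially on the other factors. So it acts by $-1$ on $H^{n-2,0}(\Fix r)$, and the contribution is zero.\qedhere
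\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{mainCY}}\label{autCY}
Let $G$ be a finite group. The fundamental group of a connected cubic graph with $2k$ vertices is free of rank $k+1$. So we can choose a connected cubic graph $\Gamma_0$ which has a connected Galois cover $\Gamma\rightarrow\Gamma_0$ with group $G$. We orient $\Gamma_0$ arbitrarily and we lift the orientation. Then $\Gamma$ is a connected oriented cubic graph, and $G$ acts freely on its edges.

We set $X=X(\Gamma)$ and $Q=\Delta^{\mathsf{E}}/R\simeq(\Z/2\Z)^{\mathsf{V}}$. By Proposition \ref{resolution}, the group $Q\rtimes G$ acts on $X$. The action is faithful, because an automorphism of $M$ which induces the identity on $M/R$ belongs to $R$. We denote by $p_e:X\rightarrow S_e/\Delta=P$ the natural maps. The product of the $p_e$ is surjective, so the map:
\begin{equation}\label{inj}
\sum_ep_e^*:\ \bigoplus_{e\in\mathsf{E}}\Pic(P)_{\Q}\rightarrow H^2(X,\Q)
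\end{equation}
is injective. In particular, $G$ acts faithfully on $H^2(X,\Q)$. Note also that $\Pic X=H^2(X,\Z)$ is torsion free, since $X$ is a Calabi--Yau manifold.
\begin{lemma}\label{trivial}
The group $Q$ acts trivially on $H^2(X,\Z)$.
\end{lemma}
\begin{proof}
The variety $M/R$ is $\Q$-factorial. So $\Pic(X)_{\Q}$ is spanned by $f^*\Pic(M/R)_{\Q}$ and by the exceptional divisors. By Remark \ref{onto}, we have $\Pic(M/R)_{\Q}=\bigoplus_e\Pic(S_e)_{\Q}^\Delta$, and $Q$ acts trivially on this space.

By Proposition \ref{resolution} (ii), an exceptional divisor corresponds to the image of a component $Y$ of some $D_h\cap D_{h'}$. Let $e$ and $e'$ be the edges of $h$ and $h'$. Let $w$ be any vertex. One of the half-edges $h''$ at $w$ belongs neither to $e$ nor to $e'$. The involution $\iota_{h''}$ preserves $Y$, and it represents the generator of $Q$ attached to $w$. So $Q$ preserves every exceptional divisor.
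\end{proof}
\begin{lemma}\label{pointwise}
The group of automorphisms of $X$ which fix $H^2(X,\Q)^G$ pointwise is $Q\rtimes G$.
\end{lemma}
\begin{proof}
One inclusion follows from Lemma \ref{trivial}. Let $\varphi$ be an automorphism which fixes $H^2(X,\Q)^G$ pointwise.
\begin{itemize}
\item\emph{First claim: $\varphi$ is induced by an automorphism $\widetilde{\varphi}$ of $M$ which normalizes $R$.}

The automorphism $\varphi$ preserves the pull-back of a $G$-invariant ample line bundle on $M/R$. So it descends to $M/R$, which is the Proj of the section ring. Let $M^o\subset M$ be the open set on which $R$ acts freely. Its complement has codimension $2$, so $M^o$ is simply connected. By the local description in the proof of Proposition \ref{resolution}, $M^o/R$ is the smooth locus of $M/R$. Hence $\varphi$ lifts to an automorphism of $M^o$ which normalizes $R$. This lift extends to $M$, because $M$ is the normalization of $M/R$ in the function field of $M^o$.
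\item\emph{Second claim: up to an element of $\Delta^{\mathsf{E}}$, the map $\widetilde{\varphi}$ is a permutation of the factors which preserves each $G$-orbit in $\mathsf{E}$.}

An automorphism of a power of a K3 surface permutes the factors \cite[Section 3]{Beauville}. So $\widetilde{\varphi}$ is given by a permutation $s$ of $\mathsf{E}$ and by isomorphisms $\varphi_e:S_e\rightarrow S_{s(e)}$. By Remark \ref{onto}, each $\varphi_e$ normalizes $\Delta$. So it induces an automorphism $\overline{\varphi}_e$ of $P$.

Let $O\subset\mathsf{E}$ be a $G$-orbit and let $a\in\Pic P$. The class $\sum_{e\in O}p_e^*a$ is $G$-invariant, so it is fixed by $\varphi$. Since (\ref{inj}) is injective, we obtain $s(O)=O$ and $\overline{\varphi}_e^{\,*}a=a$ for all $e\in O$. By Proposition \ref{piece} (iii), $\overline{\varphi}_e=\id$. That is, $\varphi_e\in\Delta$ for every edge $e$.
\item\emph{Last claim: the permutation $s$ comes from $G$.}

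By the second claim, the permutation of the factors given by $s$ normalizes $R$. It acts on the half-edges by $(e,i)\mapsto(s(e),i)$. Two half-edges $h$ and $h'$ are at the same vertex if and only if $\iota_h\iota_{h'}\in R$. So $s$ is an automorphism of the oriented graph $\Gamma$. It preserves each $G$-orbit of edges, so it lies over the identity of $\Gamma_0$. Hence $s$ is a deck transformation.\qedhere
\end{itemize}
\end{proof}
\begin{proof}[Proof of Theorem \ref{mainCY}]
By Theorem \ref{mainGraph}, $X$ is a rigid Calabi--Yau manifold and $G$ preserves its volume form. By Lemmas \ref{polar} and \ref{pointwise}, there exists an ample line bundle $L$ with $\Aut(X,L)=Q\rtimes G$. This group contains $\Aut_0(X)$. On $H^2(X,\Z)$, the group $Q$ acts trivially and the group $G$ acts faithfully. So $\Aut_0(X)=Q$.
\end{proof}

\subsection{The quotient by $G$}\label{terminal}
\begin{proof}[Proof of Corollary \ref{mainOrb}]
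We keep the notation of Section \ref{autCY}, and we can assume that $G$ is non-trivial. Let $g\in G\smallsetminus\{\id\}$. It has at most $|\mathsf{E}|/2$ orbits on $\mathsf{E}$, so its fixed locus in $P^{\mathsf{E}}$ has dimension at most $|\mathsf{E}|$. The fibers of $X\rightarrow P^{\mathsf{E}}$ have dimension at most $|\mathsf{V}|=2|\mathsf{E}|/3$, by Proposition \ref{resolution} (ii). The graph $\Gamma_0$ has at least six edges. Hence the codimension of $\Fix g$ in $X$ is at least:
$$2|\mathsf{E}|-|\mathsf{E}|-\frac{2|\mathsf{E}|}{3}=\frac{|\mathsf{E}|}{3}\geq2|G|\geq4.$$
Each eigenvalue different from $1$ contributes at least $1/|G|$ to the age of $g$. So this age is at least $2$ at every fixed point. By the Reid--Tai criterion \cite{Reid}, a quotient by a group whose non-trivial elements all have age greater than $1$ has terminal singularities. This applies to $Y=X/G$. The canonical bundle of $Y$ is trivial, because $G$ preserves the volume form.

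Let $X^o\subset X$ be the open set on which $G$ acts freely. It is simply connected and $X^o/G$ is the smooth locus of $Y$. So this smooth locus has fundamental group $G$, and $X$ is the maximal quasi-\'etale cover of $Y$. Finally, $Y$ is Cohen--Macaulay and smooth in codimension $2$. By \cite{Schlessinger}, its first order deformations are those of its smooth locus. They are given by $H^1(X^o,T_{X^o})^G=H^1(X,T_X)^G=0$.
\end{proof}

\section{Examples}\label{examples}
\subsection{Fano examples}
When all the degrees in $\Lambda$ are at most $5$, we can take $m=5$ in Section \ref{proofFano}. We have $\dim X(\mathcal{D})=\sum_i(n_i-1)+\sum_e(w_e-2)$. If $\Lambda$ has $a$ vertices and $b$ edges, the manifold $X$ has dimension $320a+119b$ and second Betti number $12a+b$.
\[
\begin{tabular}{|c|c|c|c|}
\hline
$\Lambda$ & $\Aut(X)$ & $\dim X$ & $b_2$\\
\hline
one vertex & trivial & $320$ & $12$\\
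\hline
one edge & $\Z/2\Z$ & $759$ & $25$\\
\hline
cycle of length $k\geq3$ & dihedral of order $2k$ & $439k$ & $13k$\\
\hline
Petersen graph & $\mathfrak{S}_5$ & $4985$ & $135$\\
\hline
Heawood graph & $\PGL_2(\mathbb{F}_7)$ & $6979$ & $189$\\
\hline
\end{tabular}
\]

\subsection{Calabi--Yau examples}
By the proof of Lemma \ref{trivial}, the groups $R$ and $\Delta^{\mathsf{E}}$ have the same orbits on the set of components of $D_h\cap D_{h'}$. The curves $B_0$ and $B_1$ have four and six components. So a vertex with $3$, $2$, $1$ or $0$ outgoing edges gives respectively $48$, $64$, $84$ or $108$ exceptional divisors. The second Betti number of $X(\Gamma)$ is obtained by adding $12|\mathsf{E}|$ to the sum of these numbers.

Assume that $G$ is generated by three elements. We can take for $\Gamma_0$ the complete graph on four vertices, oriented by a total order. Then the manifold of Theorem \ref{mainCY} satisfies:
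$$\dim X=12|G|,\qquad b_2(X)=376|G|,\qquad\Aut(X,L)\simeq(\Z/2\Z)^{4|G|}\rtimes G.$$

\end{document}
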